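# Coherence alone gives sparse recovery on almost every support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixon, Bajwa and Calderbank proved a noisy reconstruction theorem for frames with small worst-case coherence, average coherence and spectral norm. Their error bound contains a self-interference term that persists without noise. We remove this term and the average coherence hypothesis, and our bounds hold simultaneously for all signals on almost every support. We also reach the optimal sparsity level for basis pursuit. For a fixed tight $M\times N$ frame with polynomially small coherence, it recovers all signals on almost every support of size $cM/\log(2N/M)$.

## 1. Introduction

Let $F\in\mathbb C^{M\times N}$, $N\ge2$, have unit-norm columns $f_i$. Put
$$\mu=\max_{i\ne j}|\langle f_i,f_j\rangle|,\qquad \Lambda=\|F\|^2 .$$
Unmarked norms are Euclidean or spectral. We have $\Lambda\ge\max(1,N/M)$, and $\Lambda=N/M$ for tight frames. We write $\mathbb C^S$ for the vectors supported in $S\subseteq[N]$, $h_S$ for the restriction of $h$ to $S$, and $F_S$ for the column submatrix. The letters $c,C$ denote positive absolute constants that may change from line to line. Consider the hypotheses
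$$\text{(H1)}\quad \mu\le\frac1{164\log N},\qquad\qquad \text{(H2)}\quad 1\le K\le\frac{N}{10^4\,\Lambda\log N}.$$

### Previous results

The reconstruction theorem of Mixon, Bajwa and Calderbank [1, Theorem 15] assumes (H1), a slightly stronger form of (H2), and average coherence at most $\mu/\sqrt M$. Let $x$ have a uniformly random support of size $K$, and let $y=Fx+e$ with complex Gaussian noise of variance $\sigma^2$. The theorem says that, with probability at least $1-10/N$, one-step thresholding achieves
$$\|\hat x-x\|\le C\sigma\sqrt{K\log N}+C\|x-x_T\|. \tag{1}$$
Here $T$ indexes the entries above both the noise floor and a self-interference floor, which is at least $20\mu\|x\|\sqrt{2\log N}$. The last term need not vanish as $\sigma\to0$.

The strongest related results that I know are the following.

* **Fixed frames, random signs.** Candès and Romberg [2], Tropp [3], and Candès and Plan [4] prove $\ell_1$ guarantees at sparsity up to order $M/\log N$. They assume a random support and independent random signs, as do [5, 6, 7]. Candès and Romberg [2, Section 7] ask whether the logarithm and the random signs are needed. A coupling as in [8] handles one sign pattern fixed in advance.
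* **Fixed frames, support recovery.** Chi and Calderbank [9] treat orthogonal matching pursuit. They assume small average coherence, $K\le c/(\mu^2\log N)$, and a lower bound on the nonzero entries. The recent random-support guarantees in [10] also stop at order $M/\log N$.
* **Fixed frames, all coefficients.** Chrétien and Ho [11] obtain a null space property on most supports, but require $\mu=O(K^{-2})$. The explicit restricted isometries of Kümmerle and Mixon [12] handle all supports of size $M^{2/3-o(1)}$.
* **Random rows.** Chen, Zhang, Ji, Dong and Liu [13] prove the null space property on a random support of linear size. Their matrix consists of randomly chosen rows of a bounded unitary matrix, with $M/N$ fixed. The proof uses fresh random rows at each step.

### New results

The null space property that we use is
$$\|h_S\|_1\le\tfrac13\|h_{S^c}\|_1+C\sqrt K\,\|Fh\|\qquad\text{for all }h\in\mathbb C^N. \tag{NSP}$$
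It implies that every $x\in\mathbb C^S$ is the unique solution of basis pursuit, $\min\{\|z\|_1:Fz=Fx\}$. A *Lasso solution* $x^L$ is a minimizer of $\frac12\|y-Fz\|^2+\lambda\|z\|_1$, where $\lambda>0$.

**Theorem 1.** *Assume (H1) and (H2). There is a family $\mathcal G$ of sets of size at most $K$, depending only on $F$ and $K$, that is closed under taking subsets and contains all but a fraction $N^{-2}$ of the $K$-sets. It has the following properties.*

*(a) If $S,S'\in\mathcal G$ and $h\in\mathbb C^{S\cup S'}$, then $0.4\|h\|^2\le\|Fh\|^2\le1.6\|h\|^2$.*

*(b) Every $S\in\mathcal G$ satisfies (NSP) with $C=2$.*

*Now take any $S\in\mathcal G$, any $x\in\mathbb C^S$, and any $y=Fx+e$ with $\|F^*e\|_\infty\le\lambda/4$. Put*
$$R^2=\sum_i\min(|x_i|^2,\lambda^2)\le K\lambda^2 .$$

*(c) Any minimizer $\hat x$ of $\|y-Fz\|^2+\lambda^2|\operatorname{supp}z|$ subject to $\operatorname{supp}z\in\mathcal G$ satisfies $\|\hat x-x\|\le3R$.*

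*(d) Every Lasso solution satisfies $\|F(x^L-x)\|\le7R$. Given $k\in[1,K]$ with $R^2\le k\lambda^2$, for example $k=K$, a further $O(\log N)$ explicit convex programs of polynomial size produce $\hat x$ with*
$$\|\hat x-x\|\le C\lambda\sqrt k\,\bigl(1+\mu\sqrt{k\log N}\bigr).$$

For the noise in (1), the choice $\lambda=\lambda_0:=4\sigma\sqrt{2\log N}$ is valid with probability at least $1-1/N$, by a union bound. So (c) gives (1) **without its last term and without average coherence**. The coefficients may depend on the support and on the noise. The bound by $R$ is the oracle bound that Candès and Tao [14] obtained from restricted isometry.

Part (d) gives error $C\sigma\sqrt{K\log N}$ by convex programming whenever $\mu^2K\log N=O(1)$. This holds throughout the range (H2) when $\mu=O(M^{-1/2})$.

If instead $K>k_0:=1/(\mu^2\log N)$, part (d) still recovers (1), with a signal-dependent threshold as in [1]. Indeed $|T|\le k_0/800$, so one can take $k=k_0$ and $\lambda=\max(\lambda_0,\sqrt{2/k_0}\,\|x-x_T\|)$.

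The second theorem enlarges the sparsity range.

**Theorem 2.** *For each $\alpha\in(0,1]$ there is $c_\alpha>0$ such that the following holds. Assume (H1), $\mu\le M^{-\alpha}$, and*
$$1\le K\le\frac{c_\alpha N}{\Lambda\log(2\Lambda)}.$$
*Then all but a fraction $N^{-2}$ of the $K$-sets satisfy (NSP), with an absolute constant $C$. The hypothesis $\mu\le M^{-\alpha}$ may be replaced by $\mu\le(\Lambda\log N)^{-3}$, and $c_\alpha$ is then absolute.*

For tight frames the range is $K\le c_\alpha M/\log(2N/M)$. This is the order achieved by Gaussian matrices, and Section 6 shows that it is optimal.

The theorem applies to all sufficiently large equiangular tight frames. Unlike [13], it needs no randomness in the matrix, and it allows $M/N\to0$. For spikes and sines it gives linear sparsity with arbitrary signs. This answers both questions of [2] mentioned above.

**Limitations.** The estimator in (c) uses exhaustive search. I do not prove the support containment that accompanies (1) in [1]. In the larger range of Theorem 2, I obtain exact recovery and noisy $\ell_1$ and prediction bounds, but not the $\ell_2$ oracle bound. Constants are not optimized.

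**Sources of ideas.** Symmetrization and contraction for sampling in $\ell_1$ go back to Talagrand [15]. Lemma 4 uses Maurey's empirical method, as in [16]. The proof of (a) resembles flat restricted isometry arguments [17]. The reweighting in Section 5 is inspired by robust mean estimation [18]. Clipping residuals and passing from a Gaussian estimate to the null space property also appear in [13]. Lemma 7 is what replaces the fresh random rows used there.

## 2. Tools

Let $H=F^*F-I$. Then
$$|H_{ij}|\le\mu,\qquad \sum_j|H_{ij}|^2\le\Lambda,\qquad\|H\|\le\Lambda. \tag{2}$$

Let $p=K/N$, let $\delta_i$ be independent Bernoulli($p$) variables, and let $B=\{i:\delta_i=1\}$. Since $K$ is a median of $|B|$, choosing a random $K$-subset of $B$ when $|B|\ge K$ gives the following.

**Transfer principle.** If a property is inherited by subsets, its failure probability for a uniform $K$-set is at most twice its failure probability for $B$.

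We use four standard inequalities. Below, $\varepsilon_i$ are independent uniform signs. The vectors $G,G'$ are independent standard complex Gaussian vectors with $\mathbb E|G_i|^2=1$, regarded as real vectors when differentiating.

**(T1) Contraction** [19, Theorem 4.12]. Let $V\subset\mathbb R^n$ be bounded, let $\psi$ be 1-Lipschitz with $\psi(0)=0$, and let $\Phi:\mathbb R_+\to\mathbb R_+$ be convex and increasing. Then
$$\mathbb E\,\Phi\Bigl(\tfrac12\sup_{v\in V}\Bigl|\sum_i\varepsilon_i\psi(v_i)\Bigr|\Bigr)\le\mathbb E\,\Phi\Bigl(\sup_{v\in V}\Bigl|\sum_i\varepsilon_iv_i\Bigr|\Bigr).$$

**(T2) Maurey–Pisier inequality** [20, Theorem 2.2]. For a Lipschitz map $f$ into a finite-dimensional space with norm $\|\cdot\|_*$,
$$\mathbb E\|f(G)-\mathbb Ef(G)\|_*\le\tfrac\pi2\,\mathbb E\|f'(G)G'\|_* .$$

**(T3) Gaussian concentration** [21, Theorem 5.5 and Section 2.5]. If $X_1,\dots,X_n$ are real $\ell$-Lipschitz functions of $G$, then
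$$\mathbb E\max_iX_i\le\max_i\mathbb EX_i+\ell\sqrt{2\log n}.$$

**(T4) Self-bounding inequality** [21, Theorem 6.12]. If $Z=\sup_{a\in A}\sum_i\delta_ia_i$ with $A\subseteq[0,m]^N$ compact, then
$$\mathbb E\exp(Z/m)\le\exp(2\,\mathbb EZ/m).$$

## 3. Good supports

In Sections 3–5 we assume (H1) and (H2). These force $N>10^5$ and $p\le p\Lambda<10^{-5}$. Put
$$\beta=\frac1{50\sqrt{\log N}}<0.007,\qquad\gamma=C_0\,\mu\log^{3/2}N,$$
where $C_0$ is the absolute constant given by Lemma 4. Note that $\sqrt{p\Lambda}\le\beta/2$.

Let $\mathcal G$ consist of the sets $S$ with $|S|\le K$ such that, for all $z\in\mathbb C^S$ and $g\in\mathbb C^N$,
$$|\langle z,Hg\rangle|\le\beta\|z\|\,\|Fg\|+\tfrac14\|z\|_\infty\|g\|_1, \tag{G1}$$
$$\|(Hg)_S\|\le\sqrt{8p}\,\|Hg\|+\tfrac\gamma2\|g\|_1. \tag{G2}$$
Both properties pass to subsets. By the transfer principle, the next two lemmas show that $\mathcal G$ contains all but a fraction $N^{-2}$ of the $K$-sets.

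**Lemma 3.** *The set $B$ satisfies (G1) with probability at least $1-N^{-2}/4$.*

*Proof.* For $a>0$ and real $v$, let $\psi_a(v)=\max_{-1\le s\le1}(sv-as^2/2)$. This function is 1-Lipschitz, and $0\le\psi_a(v)\le v^2/(2a)$. Define
$$Z_a=\sup_{\|g\|_1\le1}\sum_i(\delta_i-p)\,\psi_a\bigl(\operatorname{Re}(Hg)_i\bigr).$$

Let $\xi=\delta-\delta'$, where $\delta'$ is an independent copy of $\delta$, and let $t=57\log N$. Apply Jensen's inequality, and then (T1) conditionally on $(|\xi_i|)_i$. This gives
$$\mathbb E\exp(tZ_a)\le\mathbb E\exp\bigl(2t\|H\xi\|_\infty\bigr).$$

The norm $\|H\xi\|_\infty$ is at most $\sqrt2$ times the largest of the $4N$ sums $\pm\operatorname{Re}(H\xi)_i$, $\pm\operatorname{Im}(H\xi)_i$. For real $|u|\le1$,
$$\mathbb E\exp(u\xi_j)=1+2p(1-p)(\cosh u-1)\le\exp(1.1pu^2).$$
By (H1), $2\sqrt2\,t\mu\le1$. Hence (2) and (H2) give
$$\mathbb E\exp(tZ_a)\le4N\exp(8.8\,t^2p\Lambda)\le4N^4 .$$
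Thus $\mathbb P(Z_a>0.12)\le4N^{-2.8}$. With probability at least $1-N^{-2}/4$, we therefore have $Z_a\le0.12$ for every $a$ in the grid $\{2^{-j}:0\le j\le\lceil2\log_2N\rceil\}$. Assume this event.

Take $z\in\mathbb C^B$ and $g$ with $\|z\|_\infty=\|g\|_1=1$. For complex $v$, put $\phi_a(v)=\psi_a(\operatorname{Re}v)+\psi_a(\operatorname{Im}v)$. Apply the bound on $Z_a$ to $g$ and $-\mathrm ig$, and use $Hg=F^*Fg-g$. For each grid point $a$,
$$\begin{aligned}
\operatorname{Re}\langle z,Hg\rangle&\le\frac a2\|z\|^2+\sum_{i\in B}\phi_a((Hg)_i)\\
&\le\frac a2\|z\|^2+p\sum_{i=1}^N\phi_a((Hg)_i)+0.24\\
&\le\frac a2\|z\|^2+\frac{p\Lambda}{2a}\|Fg\|^2+2p+0.24 .
\end{aligned}$$

Let $a_*=\sqrt{p\Lambda}\,\|Fg\|/\|z\|\le1$. Choose a grid point with $a_*\le a\le2a_*+N^{-2}$. Since $\|z\|^2\le N$, the last line is at most
$$\tfrac32\sqrt{p\Lambda}\,\|z\|\,\|Fg\|+\tfrac1{2N}+2p+0.24\le\beta\|z\|\,\|Fg\|+\tfrac14 .$$
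Rotating the phase of $g$ and rescaling proves (G1). ∎

**Lemma 4.** *For a suitable absolute $C_0$, the set $B$ satisfies (G2) with probability at least $1-N^{-2}/4$.*

*Proof.* We may assume $\mu>0$. Let $V$ consist of the standard basis vectors multiplied by $\pm2$ and $\pm2\mathrm i$. Let $\mathcal A_n$ be the family of all sets $\{i:|(Hg')_i|>s\}$, where $s\ge0$ and $g'$ is an average of $n$ elements of $V$. Then $|\mathcal A_n|\le(N+1)(4N)^n\le N^{3n}$.

For a fixed set $A$ we have $\mathbb E\exp|A\cap B|\le\exp(2p|A|)$. So, outside an event of probability at most $\sum_{n\ge1}N^{-3n}\le N^{-2}/4$,
$$|A\cap B|\le2p|A|+6n\log N\qquad\text{for all }n\ge1,\ A\in\mathcal A_n .$$

Let $\|g\|_1=1$ and $0<\tau\le\mu$. The vector $g$ is the mean of a distribution on $V$. Average $n=\lceil C\mu^2\tau^{-2}\log N\rceil$ independent samples from it. By Hoeffding's inequality and a union bound, some such average $g'$ satisfies $\|Hg-Hg'\|_\infty\le\tau/4$. Taking $A=\{i:|(Hg')_i|>3\tau/4\}$ gives
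$$\#\{i\in B:|(Hg)_i|>\tau\}\le2p\,\#\{i:|(Hg)_i|>\tau/2\}+C\mu^2\tau^{-2}\log^2N .$$

Multiply by $2\tau$ and integrate over $[\mu/\sqrt N,\mu]$. Smaller $\tau$ contribute at most $\mu^2$ to $\|(Hg)_B\|^2$, and larger $\tau$ contribute nothing. Hence $\|(Hg)_B\|^2\le8p\|Hg\|^2+C\mu^2\log^3N$. ∎

## 4. Proof of Theorem 1(a)–(c)

**Part (a).** Let $S,S'\in\mathcal G$, and let $z\in\mathbb C^S$ and $g\in\mathbb C^{S'}$ be unit vectors. Write $z=\int_0^\infty z^s\,ds$, where $z^s_i=\operatorname{sgn}(z_i)\mathbf 1_{\{|z_i|>s\}}$, and decompose $g$ in the same way.

Let $n(t)=\#\{i:|g_i|>t\}$, and let $g_j^*$ be the decreasing rearrangement of the moduli $|g_i|$. Then $\int_0^\infty t\,n(t)\,dt=\frac12$, and
$$\int_0^\infty\sqrt{n(t)}\,dt=\sum_{j\le K}g_j^*\bigl(\sqrt j-\sqrt{j-1}\bigr)\le\Bigl(\sum_{j\le K}\frac1j\Bigr)^{1/2}\le\sqrt{\log N}.$$

The vector $\int_0^tz^s\,ds$ has Euclidean norm at most $1$ and sup norm at most $t$. By (G1) for $S$,
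$$\Bigl|\iint_{s\le t}\langle z^s,Hg^t\rangle\,ds\,dt\Bigr|\le\int_0^\infty\Bigl(\beta\|F_{S'}\|\sqrt{n(t)}+\frac{t\,n(t)}4\Bigr)dt\le\frac{\|F_{S'}\|}{50}+\frac18 .$$
On the region $s>t$, use (G1) for $S'$ with the roles reversed. Together these give
$$|\langle z,Hg\rangle|\le\tfrac14+\tfrac1{50}\bigl(\|F_S\|+\|F_{S'}\|\bigr).$$

Taking $S'=S$ gives $\|F_S\|^2\le\frac54+\frac1{25}\|F_S\|$, so $\|F_S\|\le1.2$ for every $S\in\mathcal G$. Therefore $|\langle z,Hg\rangle|\le0.3$. In particular,
$$0.7I\preceq F_S^*F_S\preceq1.3I. \tag{3}$$
Finally, for $h\in\mathbb C^{S\cup S'}$,
$$|\langle h,Hh\rangle|\le0.3\bigl(\|h_S\|+\|h_{S'\setminus S}\|\bigr)^2\le0.6\|h\|^2 .$$
This proves (a). ∎

**Lemma 5.** *For every $S\in\mathcal G$ and $b\in\mathbb C^S$ there is $u\in\mathbb C^M$ with*
$$(F^*u)_S=b,\quad\|(F^*u)_{S^c}\|_\infty\le\tfrac13\|b\|_\infty,\quad\|u\|\le2\|b\|,\quad\operatorname{dist}(u,F\mathbb C^S)\le2\beta\|b\|.$$

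*Proof.* With $z=b$, the right side of (G1) is the support function, evaluated at $g$, of the compact convex set
$$\{F^*v+r:\ \|v\|\le\beta\|b\|,\ \|r\|_\infty\le\tfrac14\|b\|_\infty\}.$$
By separation, $Hb=F^*v+r$ for some such $v$ and $r$. Thus $F^*(Fb-v)=b+r$. By (3), $\|r_S\|\le(0.3+1.2\beta)\|b\|\le\frac13\|b\|$.

Start from $b_0=b$. Given $b_j$, choose $v_j,r_j$ in this way and set $b_{j+1}=-(r_j)_S$. Then $\|b_j\|\le3^{-j}\|b\|$ and $\|r_j\|_\infty\le4^{-j-1}\|b\|_\infty$. The vector $u=\sum_{j\ge0}(Fb_j-v_j)$ satisfies $F^*u=b+\sum_j(r_j)_{S^c}$. Summing geometric series gives the three bounds. ∎

**Part (b).** Lemma 5 gives, for all $b\in\mathbb C^S$ and $h\in\mathbb C^N$,
$$|\langle b,h_S\rangle|\le2\|b\|\,\|Fh\|+\tfrac13\|b\|_\infty\|h_{S^c}\|_1 .$$
Taking $b=\operatorname{sgn}(h_S)$ proves (b). ∎

By separation in $\mathbb C^S$, the same inequality gives a decomposition that we need later:
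$$h_S=h'+h'',\qquad h',h''\in\mathbb C^S,\quad\|h'\|\le2\|Fh\|,\quad\|h''\|_1\le\tfrac13\|h_{S^c}\|_1. \tag{4}$$

**Part (c).** Let $J=\{i:|x_i|>\lambda\}$. Then $J\in\mathcal G$ and $R^2=\lambda^2|J|+\|x_{J^c}\|^2$. Put $h=\hat x-x_J$, $n=|\operatorname{supp}\hat x|$ and $E=\|\hat x-x\|$. Comparing the objective at $\hat x$ and at $x_J$ gives
$$\|F(\hat x-x)\|^2+\lambda^2n\le\|Fx_{J^c}\|^2+\lambda^2|J|+\tfrac\lambda2\|h\|_1 .$$
Also $\frac\lambda2\|h\|_1\le\lambda^2(n+|J|)+\frac1{16}\|h\|^2$ and $\|h\|^2\le2E^2+2\|x_{J^c}\|^2$. By (a) and (3),
$$\bigl(0.4-\tfrac18\bigr)E^2\le\bigl(1.3+\tfrac18\bigr)\|x_{J^c}\|^2+2\lambda^2|J|\le2R^2 .$$
Hence $E\le3R$. ∎

## 5. Proof of Theorem 1(d)

We first show that the Lasso solution is an accurate estimate plus a vector of small $\ell_1$ norm.

**Lemma 6.** *We have $\|F(x^L-x)\|\le7R$. Moreover, there is $x^\circ\in\mathbb C^S$ with*
$$\|x^\circ-x\|\le6R,\qquad\|F(x^L-x^\circ)\|\le R,\qquad\|x^L-x^\circ\|_1\le\frac{R^2}{\lambda\log N}.$$

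*Proof.* Let $\tilde x$ minimize the Lasso objective over $\mathbb C^S$, and put $d=x-\tilde x$. Comparison with $x_J$ gives
$$\begin{aligned}\tfrac12\|Fd\|^2&\le\tfrac12\|Fx_{J^c}\|^2+\tfrac\lambda4\|\tilde x-x_J\|_1+\lambda\bigl(\|x_J\|_1-\|\tilde x\|_1\bigr)\\&\le\tfrac12\|Fx_{J^c}\|^2+\tfrac54\lambda\|d_J\|_1 .\end{aligned}$$
By (3), $0.7\|d\|^2\le1.3R^2+2.5R\|d\|$. So $\|d\|\le5R$.

Let $b=(F^*Fd)_S$, so that $\|b\|\le6.5R$. By optimality, $b+(F^*e)_S$ is a subgradient of $\lambda\|\cdot\|_1$ at $\tilde x$. In particular $\|b\|_\infty\le\frac54\lambda$. Take $u$ from Lemma 5. The vector $v=u-Fd$ is orthogonal to $F\mathbb C^S$, so $\|v\|\le2\beta\|b\|\le13\beta R$.

The vector $q=F^*(e+u)$ agrees on $S$ with that subgradient. Off $S$ its entries have modulus at most $\frac14\lambda+\frac5{12}\lambda=\frac23\lambda$. The vector $q^L=F^*(y-Fx^L)$ is a subgradient of $\lambda\|\cdot\|_1$ at $x^L$.

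Put $h=x^L-\tilde x$, so that $q^L-q=-F^*(v+Fh)$. Consider $\operatorname{Re}\langle q^L-q,h\rangle$. The coordinates in $S$ contribute nonnegatively, by monotonicity of subgradients. Each $i\notin S$ contributes at least $\frac\lambda3|h_i|$. Therefore
$$\|Fh\|^2+\tfrac\lambda3\|h_{S^c}\|_1\le\|v\|\,\|Fh\|.$$
It follows that $\|Fh\|\le\|v\|\le0.1R$ and $\|h_{S^c}\|_1\le3\|v\|^2/(4\lambda)$. In particular, $\|F(x^L-x)\|\le0.1R+1.2\cdot5R\le7R$.

Now use (4) and set $x^\circ=\tilde x+h'$. Then $\|x^\circ-x\|\le5.2R$ and $\|F(x^L-x^\circ)\|\le3.4\|Fh\|\le R$. Finally,
$$\|x^L-x^\circ\|_1\le\tfrac43\|h_{S^c}\|_1\le\frac{169\beta^2R^2}\lambda\le\frac{R^2}{\lambda\log N}.\qquad∎$$

We need one consequence of (G2). For $g\in\mathbb C^N$ we have $(F^*Fg_S)_S=(F^*Fg)_S-(Hg_{S^c})_S$. Use (3), (G2), the bound $\|Hg_{S^c}\|\le\sqrt\Lambda\|Fg_{S^c}\|+\|g_{S^c}\|$, and $\sqrt{8p\Lambda}\le0.01$. These give
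$$0.7\|g_S\|\le1.2\|Fg\|+0.01\bigl(\|Fg_{S^c}\|+\|g_{S^c}\|\bigr)+\tfrac\gamma2\|g_{S^c}\|_1 .$$
Since $\|Fg_{S^c}\|\le\|Fg\|+1.2\|g_S\|$, we conclude that
$$\|g_S\|\le2\|Fg\|+\tfrac1{50}\|g_{S^c}\|+\gamma\|g_{S^c}\|_1. \tag{5}$$

**The algorithm.** Put $\rho=k\lambda/\log N$ and
$$\mathcal C=\{z:\ \|z-x^L\|_1\le\rho,\ \|F(z-x^L)\|\le\lambda\sqrt k\}.$$
Start from $z=x^L$. Repeat the following two steps $\lceil\log_2N\rceil$ times, and output the final $z$.

1. Let $U=\operatorname{supp}z$. Choose $w\in[0,1]^U$ to minimize $\sum_{i\in U}(1-w_i)|z_i|^2$, subject to
$$\sum_{i\in U}w_i|g_i|^2\le Q(g):=12\|Fg\|^2+\frac3{2500}\|g\|^2+6\gamma^2\rho\sum_{i\in U}\frac{|g_i|^2}{|z_i|}\quad\text{for all }g\in\mathbb C^U.$$
This constraint is one linear matrix inequality, so the step is a semidefinite program.
2. Replace $z$ by the Euclidean projection of $wz=(w_iz_i)_i\in\mathbb C^U$ onto $\mathcal C$.

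**Analysis.** By Lemma 6, $x^\circ\in\mathcal C$. For a current iterate $z\in\mathcal C$, put
$$h=z-x^\circ,\qquad E=\|h\|,\qquad\Delta=\lambda\sqrt k+\gamma\rho .$$
Then $z_{S^c}=h_{S^c}$, $\|h\|_1\le2\rho$ and $\|Fh\|\le2\lambda\sqrt k$. By (5), $\|h_S\|\le0.02E+4\Delta$, and so $\|Fz_{S^c}\|\le0.024E+7\Delta$. Hence
$$\sqrt{Q(z_{S^c})}\le\sqrt{12}\,(0.024E+7\Delta)+0.035E+\sqrt{12}\,\gamma\rho\le0.12E+28\Delta .$$

For $g\in\mathbb C^U$, Cauchy–Schwarz gives $\|g_{S^c}\|_1^2\le2\rho\sum_{i\in U}|g_i|^2/|z_i|$. Squaring (5) then shows that the indicator of $S\cap U$ is feasible in step 1. Comparing the optimal $w$ with this indicator gives
$$\sum_{i\in S\cap U}(1-w_i)|z_i|^2\le\sum_{i\in U\setminus S}w_i|z_i|^2\le Q(z_{S^c}).$$
Thus $\|wz-z_S\|^2\le2Q(z_{S^c})$, and
$$\|wz-x^\circ\|\le\sqrt2\,(0.12E+28\Delta)+\|h_S\|\le E/2+44\Delta .$$

Projection onto $\mathcal C$ does not increase the distance to $x^\circ$. Initially $E\le\rho\le N\lambda$, so at the end $E\le\lambda+88\Delta$. Since $\gamma\rho=C_0\mu k\lambda\sqrt{\log N}$ and $\|x^\circ-x\|\le6\lambda\sqrt k$, this proves (d). ∎

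## 6. The optimal sparsity level

### Reduction

If (H2) holds, Theorem 2 follows from Theorem 1(b). Otherwise
$$\frac N{10^4\Lambda\log N}<K\le\frac{c_\alpha N}{\Lambda\log(2\Lambda)},$$
so $2\le2\Lambda<N^\theta$ with $\theta=10^4c_\alpha$. Taking $c_\alpha$ small makes $\theta$ as small, and $N$ as large, as we wish in terms of $\alpha$. We may thus assume $K\ge\sqrt N$. Since $M^{-\alpha}\le(\Lambda/N)^\alpha$, we may also assume $\mu\le(\Lambda\log N)^{-3}$ in both versions of the theorem.

Put
$$\epsilon_0=10^{-8},\qquad L=\log(1/p),\qquad\kappa=\epsilon_0/\sqrt K,\qquad m=\max(\kappa,\mu\sqrt L).$$
For small $c_\alpha$ we then have $1\le L\le\log N$ and
$$p\Lambda L\le\epsilon_0^2,\qquad m\le\frac1{16\Lambda^3\log^2N},\qquad m^2\log(N+1)\le\epsilon_0^2. \tag{6}$$
The first inequality holds because $p\log(1/p)$ is increasing for small $p$, which gives $p\Lambda L\le2c_\alpha(1+\log(1/c_\alpha))$. The others follow from $\kappa\le N^{-1/4}$ and $\mu\sqrt L\le\Lambda^{-3}\log^{-5/2}N$.

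Define
$$\mathcal K=\{h:\|h\|_1\le1,\ \|Fh\|\le\kappa\},\qquad\|v\|_*=\sup_{h\in\mathcal K}|\langle v,h\rangle|,\qquad\Psi(S)=\mathbb E\|G_S\|_* .$$
Then $\|v\|_*\le\|v\|_\infty$ and $\|F^*u\|_*\le\kappa\|u\|$.

Let $a_0=(\kappa,\dots,\kappa)\in\mathbb R^N$, and let $a_i=(\sqrt L\,|H_{ij}|)_{j}$ for $1\le i\le N$. By (2) and (6),
$$\|a_i\|^2\le\epsilon_0^2/p,\qquad\|a_i\|_\infty\le m\qquad(0\le i\le N).$$
Measure the size of a set by $d(S)=\max_{0\le i\le N}\|(a_i)_S\|$, and put $\omega(d)=d+\sqrt d$.

### A self-improving Gaussian estimate

**Lemma 7.** *For every $S\subseteq[N]$, we have $\Psi(S)\le18\,\omega(d(S))$.*

*Proof.* Let $D$ be the maximum of $\Psi(S)/\omega(d(S))$ over nonempty $S$. It is finite, and $\Psi(S)\le D\,\omega(d(S))$ also holds for the empty set. We show that $D\le9+D/2$.

Fix a nonempty $S$, and write $d=d(S)$ and $W=HG_S$. Since $G_S=F^*FG_S-W$ and $\mathbb E\|FG_S\|^2=|S|$,
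$$\Psi(S)\le\kappa\sqrt{|S|}+\mathbb E\|W\|_*\le d+\mathbb E\|W\|_*. \tag{7}$$
Each $W_j$ is a circular complex Gaussian of variance at most $d^2/L$. So for $t>0$,
$$\mathbb P(|W_j|>t)\le\exp(-Lt^2/d^2). \tag{8}$$

If $d\le1/\log N$, then (8) gives $\mathbb E\|W\|_\infty\le d\sqrt{1+\log N}\le2\sqrt d$. In that case $\Psi(S)\le2\omega(d)$. From now on assume $d>1/\log N$, and put
$$t=4\omega(d),\qquad T=\{j:|W_j|>2t\}.$$

*Step 1: replace the excess of $W$ by fresh Gaussians on $T$.* Let
$$f(G)_j=\operatorname{sgn}(W_j)\,(|W_j|-2t)_+ .$$
The map $f$ is $\Lambda$-Lipschitz, and $\|W-f(G)\|_\infty\le2t$. It is odd, so $\mathbb Ef(G)=0$.

Almost surely, $f'(G)$ is a real-linear map of norm at most $\Lambda$ with range in $\mathbb C^T$. Given $G$, the real covariance of $f'(G)G'$ is therefore dominated by that of $\Lambda G'_T$. So $\Lambda G'_T$ has the conditional law of $f'(G)G'$ plus an independent centered Gaussian vector. By Jensen's inequality, $\mathbb E_{G'}\|f'(G)G'\|_*\le\Lambda\Psi(T)$. Now (T2) gives
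$$\mathbb E\|W\|_*\le2t+2\Lambda\,\mathbb E\Psi(T)\le2t+2\Lambda D\,\mathbb E\,\omega(d(T)). \tag{9}$$

*Step 2: $T$ is much smaller than $S$.* Let $\chi(v)=\min\{1,(|v|/t-1)_+\}$, and put
$$X_i=\Bigl(\sum_ja_{ij}^2\,\chi(W_j)^2\Bigr)^{1/2}.$$
Then $d(T)\le\max_iX_i$. We have $t^2/d^2\ge16(1+1/d)$, $L\ge1$ and $p\le1/(2\Lambda)$. So (8) gives
$$\mathbb EX_i\le p^{-1/2}\exp\bigl(-8L(1+1/d)\bigr)\le p^7\,\frac d8\le\frac d{32\Lambda^2}.$$

Each $X_i$ is an $(m\Lambda/t)$-Lipschitz function of $G$, and $t\ge4/\sqrt{\log N}$. By (T3), (6) and $d>1/\log N$,
$$\mathbb E\,d(T)\le\frac d{32\Lambda^2}+\frac{m\Lambda\log N}2\le\frac d{16\Lambda^2}.$$
Since $\omega$ is concave and increasing,
$$\mathbb E\,\omega(d(T))\le\omega\Bigl(\frac d{16\Lambda^2}\Bigr)\le\frac{\omega(d)}{4\Lambda}.$$

Substituting in (9) and (7) gives $\Psi(S)\le(9+D/2)\,\omega(d)$. Hence $D\le18$. ∎

### Proof of Theorem 2

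For each $i$, the sum $\sum_j\delta_ja_{ij}^2$ has mean at most $\epsilon_0^2$ and terms in $[0,m^2]$. Apply (T4) to each sum, add over $i$, and use Jensen's inequality. This gives
$$\mathbb E\,d(B)^2\le2\epsilon_0^2+m^2\log(N+1)\le4\epsilon_0^2 .$$
By Lemma 7, $\mathbb E\Psi(B)\le18\,\omega(2\epsilon_0)$.

Let $Z=\sup_{h\in\mathcal K}\|h_B\|_1$. The set $\mathcal K$ is invariant under multiplication by $\mathrm i$. Symmetrization and (T1) with $\psi=|\cdot|$ give
$$\mathbb EZ\le2\,\mathbb E\sup_{h\in\mathcal K}\sum_i\delta_i|\operatorname{Re}h_i|\le2p+8\,\mathbb E\|\varepsilon_B\|_* .$$
Realize the signs as $\varepsilon_i=\operatorname{sgn}\operatorname{Re}G_i$. Then $\mathbb E[G\mid\varepsilon]=\varepsilon/\sqrt\pi$, so Jensen's inequality gives
$$\mathbb EZ\le2p+8\sqrt\pi\,\mathbb E\Psi(B)\le2\epsilon_0^2+270\,\omega(2\epsilon_0)\le\tfrac1{16}.$$

Every $h\in\mathcal K$ satisfies $\|h\|_\infty\le\|F^*Fh\|_\infty+\|Hh\|_\infty\le\kappa+\mu\le2m$. By (T4), Markov's inequality and (6),
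$$\mathbb P(Z>\tfrac14)\le\exp\Bigl(-\frac1{16m}\Bigr)\le\exp(-\log^2N)\le\frac{N^{-2}}2.$$

By the transfer principle and homogeneity, all but a fraction $N^{-2}$ of the $K$-sets $S$ satisfy
$$\|h_S\|_1\le\tfrac14\bigl(\|h\|_1+\|Fh\|/\kappa\bigr)\qquad\text{for all }h.$$
Rearranging gives (NSP) with $C=1/(3\epsilon_0)$. ∎

### Noisy measurements

Let $S$ satisfy (NSP), let $x\in\mathbb C^S$, and suppose $\|F^*e\|_\infty\le\lambda/4$. Put $h=x^L-x$. Comparing the Lasso objective at $x^L$ and at $x$ gives
$$\tfrac12\|Fh\|^2\le\tfrac54\lambda\|h_S\|_1-\tfrac34\lambda\|h_{S^c}\|_1\le C\lambda\sqrt K\,\|Fh\|-\tfrac13\lambda\|h_{S^c}\|_1 .$$
Together with (NSP), this shows that throughout the range of Theorem 2,
$$\|F(x^L-x)\|\le C\lambda\sqrt K,\qquad\|x^L-x\|_1\le C\lambda K .$$

### Optimality

We adapt the usual volume argument. Let $F$ be any $M\times N$ matrix with $M\le N$, and suppose that at least half of the $K$-sets satisfy (NSP). Then $K\le M$, because $F_S$ is injective for such a set.

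For two such sets $S,S'$ and any $h\in\ker F$, we have $\|h_{S\cup S'}\|_1\le\frac12\|h\|_1$. Hence $\mathbf 1_S$ and $\mathbf 1_{S'}$ are at distance $|S\triangle S'|$ in the quotient space $\ell_1^N/\ker F$, whose real dimension is at most $2M$.

A given $K$-set shares at least $K/2$ points with at most a fraction $2^K(K/N)^{K/2}$ of all $K$-sets. Greedy selection therefore gives at least $\frac12(N/4K)^{K/2}$ points in a ball of radius $K$ of the quotient, at mutual distance at least $K$. By volume, there are at most $3^{2M}$ such points.

Thus $K\log(N/4K)\le CM$. Together with $K\le M$, this gives
$$K\le\frac{CM}{\log(2N/M)}.$$
So for tight frames, the range in Theorem 2 is optimal up to a constant depending on $\alpha$.
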